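# A short proof of the structure theorem for moduli spaces on Kuznetsov components of cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin, Pertusi and Zhao proved that moduli spaces of stable objects of primitive class in the Kuznetsov component of a cubic threefold are smooth projective varieties whose general Abel–Jacobi fibers are Fano in dimension greater than 5, and mutually stably birational in dimension at least 23. We give a short proof of this theorem. Connectedness of the fibers is reduced to the tangent bundle theorem for the Fano surface. Stable birationality follows from two dimension counts on smooth stacks.

## 1. Introduction

The Kuznetsov component of a cubic threefold is not the derived category of a curve. Even so, its moduli spaces of stable objects resemble those of vector bundles on curves, with the Abel–Jacobi map in the role of the determinant. This analogy was established in [LLPZ] through a detailed study of Brill–Noether loci. Our purpose is to derive it by a much shorter route.

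### 1.1. Moduli spaces and Abel–Jacobi maps

Let $Y\subset\mathbb P^4$ be a smooth complex cubic threefold, with hyperplane class $H$ and intermediate Jacobian $J$. Its Kuznetsov component is $\mathrm{Ku}(Y)=\langle\mathcal O_Y,\mathcal O_Y(H)\rangle^\perp$. Let $\sigma$ be a stability condition in the $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit constructed in [BLMS].

Write $M(v)$ for the moduli space of $\sigma$-semistable objects of numerical class $v$. The second Chern class in the Chow group defines an Abel–Jacobi map $\Phi\colon M(v)\to J$, up to translation. We set $M(v,c)=\Phi^{-1}(c)$.

**Theorem 1.1** ([LLPZ, Theorem 1.4]). *Let $v,w\in \mathrm K_{\rm num}(\mathrm{Ku}(Y))$ be primitive.*

1. *$M(v)$ is a non-empty, smooth, irreducible projective variety of dimension $1-\chi(v,v)$.*
2. *If $\dim M(v)>5$, then $\Phi$ is surjective and its fibers are connected. Its general fiber is a smooth Fano variety whose canonical class is primitive.*
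3. *If $M(v)$ and $M(w)$ have dimension at least $23$, then $M(v,c)$ and $M(w,c')$ are stably birational for general $c,c'\in J$.*

### 1.2. Strategy of the proof

Our proof of (1) is a condensed form of the original one. The simplifications concern (2) and (3), which occupy Sections 4–7 of [LLPZ].

For connectedness, [LLPZ] shows that a general object is an extension of smaller ones. We do not need this. It is enough to map into $M(v)$, not necessarily dominantly, one variety that surjects onto $J$ with connected fibers. A power of the Fano surface of lines does this.

For stable birationality, we consider triangles $A\to B\to G$ with $G$ fixed, as in [LLPZ]. However, we let $A$ and $B$ range over all objects with phases in $(0,\frac13]$, stable or not. These objects have no $\mathrm{Ext}^2$ between them, and the Euler form is negative on them.

The negativity shows that a general $B$ is not an extension of two such objects. The vanishing of $\mathrm{Ext}^2$, together with Hopf's lemma on bilinear maps, shows that the stack of triangles is irreducible. It is then birational to a vector bundle over the stack of $A$'s, and to one over the stack of $B$'s. On stacks, these correspondences can be composed through non-primitive classes.

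We thus avoid the Brill–Noether stratification, the case-by-case codimension estimates, the four separate constructions of birational maps, and the quiver model. We also do not use the irreducibility of the moduli of Ulrich bundles [FP] or the modular description of the theta divisor [BBF+].

### 1.3. Related work

We know of no proof of Theorem 1.1 other than that of [LLPZ]; see [Per] for a recent survey. From [LLPZ] we take the following ideas, and prove everything that we use:

- the induction by unimodular extensions;
- the use of the diagonal argument of Ellingsrud–Strømme and Beauville [Bea] to control $H^2$;
- the pencil on which the canonical class is tested;
- the two numerical classes used for $G$.

Composing vector bundles over moduli stacks is the "no-name" method, as in Hoffmann's treatment [Hof] of the King–Schofield theorem [KS]. The count in Lemma 5.2 is familiar from bundles on curves and representations of quivers. Applying Hopf's lemma to a Petri map is classical in Brill–Noether theory [ACGH].

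### Organization of the paper

Section 2 lists the results that we quote. Sections 3, 4 and 5 prove the three parts of Theorem 1.1. Section 6 is a complement on non-emptiness for other Fano threefolds, and is not needed for the theorem.

**Notation.** We write $\phi$ for the phase and $\mathcal P(I)$ for the objects whose Harder–Narasimhan phases lie in the interval $I$. Irreducible spaces are non-empty. The letter $\pi$ denotes a projection along $Y$.

## 2. Review: the Kuznetsov component of a cubic threefold

### 2.1. Stability and the Serre functor

The Serre functor of $\mathrm{Ku}(Y)$ is $\mathsf S=\mathbb L_{\mathcal O_Y}(-\otimes\mathcal O_Y(H))[1]$, and $\mathsf S^3=[5]$; see [Kuz04] and [Huy, Chapter 7]. The lattice $\mathrm K_{\rm num}(\mathrm{Ku}(Y))$ has rank two, and $\chi(v,v)$ is negative definite [BMMS]. Ideal sheaves $\mathcal I_\ell$ of lines are stable, with $\chi(\mathcal I_\ell,\mathcal I_\ell)=-1$, and $\mathsf S$ preserves the orbit of $\sigma$ [PY, Theorem 1.1 and Corollary 5.5].

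Choose $\sigma$ in its orbit so that $|Z(v)|^2=-\chi(v,v)$ and $\phi(\mathcal I_\ell)=\frac13$. Then $\mathsf S$ acts by a rotation, so it raises every phase by $\frac53$. By Serre duality, semistable objects $E,E'$ satisfy
$$\mathrm{Ext}^i(E,E')\ne0\ \Longrightarrow\ 0\le\phi(E')+i-\phi(E)\le\tfrac53.\tag{2.1}$$

The classes $\alpha=[\mathsf S\mathcal I_\ell[-2]]$ and $\beta=[\mathcal I_\ell]$ have phases $0$ and $\frac13$, and form a basis. Writing $(n,m)$ for $n\alpha+m\beta$, we have
$$\chi\big((n,m),(n',m')\big)=-(nn'+mn'+mm').\tag{2.2}$$

### 2.2. Moduli stacks

We use the following general results of [BLM+]; see especially Sections 20–21 there.

- Lying in $\mathcal P(I)$ is an open condition in families.
- The semistable objects of given class and phase form an algebraic stack $\mathfrak M(v)$ of finite type.
- For primitive $v$, this stack is a $\mathbb G_m$-gerbe over the proper algebraic space $M(v)$. The latter carries a divisor of positive degree on every curve (see also [BM]).

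A smooth proper algebraic space with such a divisor is projective [VP, Corollary 3.4]. By deformation theory, the stack of objects is smooth of dimension $-\chi(E,E)$ at any $E$ with $\mathrm{Ext}^i(E,E)=0$ for $i\neq0,1$.

### 2.3. The Abel–Jacobi map

Fix a line $\ell_0$. For $z\in\mathrm{CH}^2(Y)$, let $\mathrm{aj}(z)\in J$ be the Abel–Jacobi image of $z-\deg(z)\ell_0$. If $c_1(E)=eH$, put
$$\Phi(E)=\mathrm{aj}\Big(c_2(E)-\tbinom e2H^2\Big).$$
With this normalization, $\Phi$ is additive in triangles. It is a morphism on the base of any family over a smooth variety, and hence on any smooth moduli stack.

The formula for $\mathsf S$ shows that $\Phi(\mathsf SE)+\Phi(E)$ depends only on the numerical class of $E$. Also, $\mathsf S$ rotates the lattice by a sixth of a turn. **It therefore suffices to prove Theorem 1.1 for classes $(n,m)$ with $n,m\ge0$.**

Let $F$ be the Fano surface of lines on $Y\subset\mathbb P(V)$. We use the following classical facts; see [CG], [Huy, Chapter 5] and [BW].

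- **(F1)** $F$ is a smooth connected projective surface, and $\mathrm{aj}\colon F\to J$ is an Albanese map.
- **(F2)** There is an identification $T_0J\cong V$ under which the differential of $\mathrm{aj}$ at $\ell$ has as image the plane in $V$ defining $\ell$.
- **(F3)** Hyperplane sections of $Y$ are normal cubic surfaces. Finitely many of them are cones, each with a one-dimensional family of lines. Each of the others contains finitely many lines.

## 3. Non-emptiness and irreducibility

### 3.1. Extensions of stable objects

Let $v=(n,m)$ be primitive with $n,m\geq1$. Choose $1\le n_-\le n$ and $0\le m_-<m$ with $n_-m-m_-n=1$. Set $v_-=(n_-,m_-)$ and $v_+=v-v_-=(n_+,m_+)$. These classes have non-negative coordinates and form a basis. By (2.2),
$$-\chi(v_+,v_-)=n_+n_-+m_+n_-+m_+m_-,\qquad \chi(v_-,v_+)-\chi(v_+,v_-)=1.\tag{3.1}$$

Since $n_-,m_+\ge1$, the first number is at least $1$. It is at least $2$ unless $v=(1,1)$. For stable objects $E_\pm$ of classes $v_\pm$, it is a lower bound for $\dim\mathrm{Ext}^1(E_+,E_-)$, by (2.1).

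**Lemma 3.1.** *In a non-split triangle $E_-\to E\to E_+$, the object $E$ is stable.*

*Proof.* The phases of $E$ lie between those of $E_-$ and $E_+$. So the classes of its Harder–Narasimhan factors are non-negative integral combinations of $v_\pm$, with sum $v_-+v_+$.

If $E$ is not semistable, its first factor $U$ therefore has class $v_+$. Since $\mathrm{Hom}(U,E_-)=0$, the map $U\to E_+$ is non-zero. It is then an isomorphism, and splits the triangle. Hence $E$ is semistable, and it is stable because $v$ is primitive. ∎

Define
$$\Sigma_{n,m}\colon F^n\times F^m\to J,\qquad (x,y)\mapsto\sum_j\mathrm{aj}(y_j)-\sum_i\mathrm{aj}(x_i).$$

**Proposition 3.2.** *Let $v=(n,m)$ be primitive with $n,m\ge0$. A dense open subset of $F^n\times F^m$ carries a family of stable objects of class $v$ whose Abel–Jacobi map is $\Sigma_{n,m}$, up to translation. In particular $M(v)\neq\emptyset$.*

*Proof.* For $\alpha$ and $\beta$, take the families $\mathsf S\mathcal I_\ell[-2]$ and $\mathcal I_\ell$. Otherwise, by induction on $n+m$, there are such families for $v_-$ and $v_+$. On a dense open subset of the product of their bases, the groups $\mathrm{Ext}^1(E_+,E_-)$ form a non-zero vector bundle. Shrink to an affine open subset, choose a nowhere vanishing section, and apply Lemma 3.1. ∎

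### 3.2. The diagonal

Let $v$ be primitive, $M=M(v)$ and $d=1-\chi(v,v)$. By (2.1) and Section 2.2, $M$ is smooth and projective of pure dimension $d$.

The form (2.2) is unimodular, so there is $W\in\mathrm{Ku}(Y)$ with $\chi(W,v)=1$. The line bundle $\det\mathrm{RHom}(W,-)$ on the gerbe $\mathfrak M(v)$ has weight one. Consequently:
$$\text{$M$ is the complement of the zero section in this line bundle over $\mathfrak M(v)$.}\tag{3.2}$$
This gives a universal family $\mathcal U$ on $M\times Y$ for which $\det R\mathcal Hom_\pi(W,\mathcal U)$ is trivial.

**Proposition 3.3.** *The Künneth components of $\mathrm{ch}(\mathcal U)$ generate $H^*(M,\mathbb Q)$. The space $M$ is connected, and $\Phi^*H^2(J,\mathbb Q)$ has codimension at most one in $H^2(M,\mathbb Q)$.*

*Proof.* Let $R$ be the subalgebra generated by these components. Let $\mathcal U_1,\mathcal U_2$ be the two pullbacks of $\mathcal U$ to $M\times M\times Y$. By (2.1), $R\mathcal Hom_\pi(\mathcal U_1,\mathcal U_2)$ is represented by a map $K^0\to K^1$ of vector bundles, with $\mathrm{rk}\,K^1-\mathrm{rk}\,K^0=d-1$.

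This map fails to be injective exactly on the diagonal, which has the expected codimension $d$. By Porteous' formula, $c_d(K^1-K^0)$ is a combination, with positive coefficients, of the diagonals of all the components of $M$. As a correspondence, it therefore acts bijectively on $H^*(M,\mathbb Q)$. By Grothendieck–Riemann–Roch it lies in $R\otimes R$, so $R=H^*(M,\mathbb Q)$.

The generators of degree zero are constants, since $v$ is fixed. Thus $M$ is connected.

The generators of degree one come from the component of $c_2(\mathcal U)$ in $H^1(M)\otimes H^3(Y)$. This component is the map $H_1(M)\to H_1(J)$ induced by $\Phi$. So these generators span $\Phi^*H^1(J,\mathbb Q)$.

By Grothendieck–Riemann–Roch, the generators of degree two span the image of the linear map
$$H^{\rm even}(Y,\mathbb Q)\cong\mathbb Q^4\to H^2(M,\mathbb Q),\qquad \mathrm{ch}(T)\mapsto c_1\big(R\mathcal Hom_\pi(T,\mathcal U)\big).$$
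This map kills the three independent classes of $\mathcal O_Y$, $\mathcal O_Y(H)$ and $W$. Its rank is at most one. ∎

This proves Theorem 1.1(1).

## 4. The fibers of the Abel–Jacobi map

### 4.1. Connectedness

**Lemma 4.1.** *If $N=n+m\ge3$, then $\Sigma_{n,m}\colon F^N\to J$ is surjective with connected fibers.*

*Proof.* By (F2), a point of $F^N$ is critical exactly when its $N$ lines lie in a hyperplane. By (F3), the triples of lines lying in a hyperplane form a subset of dimension at most $4$ in the sixfold $F^3$. Hence the critical locus has codimension at least two. In particular, $\Sigma_{n,m}$ is surjective.

Let $F^N\to J'\to J$ be the Stein factorization. A ramification divisor of $J'\to J$ on the smooth locus of $J'$ would pull back to a divisor of critical points. So $J'\to J$ is étale, by purity of the branch locus. By (F1), the map $\pi_1(F^N)\to\pi_1(J)$ is surjective. Therefore $J'=J$. ∎

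For the rest of this section, let $v=(n,m)$ be primitive with $n,m\geq 0$ and $\dim M(v)>5$. Then $n,m\ge1$ and $n+m\ge3$.

**Proposition 4.2.** *The map $\Phi\colon M(v)\to J$ is surjective with connected fibers.*

*Proof.* By Proposition 3.2, a translate of $\Sigma_{n,m}$ factors as $F^N\dashrightarrow M(v)\to J$. Thus $\Phi$ is surjective.

Let $M(v)\to J''\to J$ be its Stein factorization. The variety $J''$ is irreducible and finite over $J$, so $F^N\dashrightarrow J''$ is dominant. This gives inclusions $\mathbb C(J)\subset\mathbb C(J'')\subset\mathbb C(F^N)$. By Lemma 4.1, $\mathbb C(J)$ is algebraically closed in $\mathbb C(F^N)$. Hence $J''=J$. ∎

### 4.2. The canonical class

*Proof of Theorem 1.1(2).* The map $M(v_-)\times M(v_+)\to J$ given by $\Phi(E_-)+\Phi(E_+)$ is proper. It is dominant by Proposition 3.2 and Lemma 4.1. So every $c\in J$ has the form $\Phi(E_-)+\Phi(E_+)$.

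As $v\ne(1,1)$, we can choose a pencil in $\mathrm{Ext}^1(E_+,E_-)$. On $\mathbb P^1\times Y$ it gives a triangle
$$\mathcal O(1)\boxtimes E_-\to\mathcal E\to\mathcal O\boxtimes E_+ .$$
By Lemma 3.1, $\mathcal E$ defines a morphism $\iota\colon\mathbb P^1\to M(v,c)\subset M=M(v)$.

The complex $R\mathcal Hom_\pi(\mathcal E,\mathcal E)$ has class $[\mathcal O]-[\iota^*T_M]$. By the triangle, its degree is $\chi(v_+,v_-)-\chi(v_-,v_+)$. So (3.1) gives
$$\deg\iota^*(-K_M)=1.\tag{4.1}$$

Let $L$ be an ample class on $M$. It has positive degree on $\iota$, whereas classes pulled back from $J$ have degree zero. By Proposition 3.3 we can thus write $-K_M=qL+\Phi^*\kappa$ in rational cohomology, and (4.1) gives $q>0$.

For general $c$, the fiber $M(v,c)$ is smooth and connected, and its canonical class is the restriction of $K_M$. Its anticanonical class is numerically equivalent to $qL$, hence ample. It is primitive by (4.1). ∎

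## 5. Stable birationality of the fibers

### 5.1. Objects with phases in a sextant

Let $\mathcal W=\mathcal P(0,\frac13]$. A non-zero object of $\mathcal W$ has class $(n,m)$ with $n\ge0$ and $m\ge1$. By (2.1) and (2.2), all non-zero $E,E'\in\mathcal W$ satisfy
$$\mathrm{Ext}^i(E,E')=0\ \text{ for } i\ne0,1,\qquad \chi(E,E')<0.\tag{5.1}$$
In particular, the stack $\mathfrak W(v)$ of objects of $\mathcal W$ of class $v$ is smooth of pure dimension $-\chi(v,v)$. Here $v$ need not be primitive.

**Definition 5.1** (Minimal object). A non-zero object of $\mathcal W$ is *minimal* if it is not an extension of two non-zero objects of $\mathcal W$.

Minimal objects are stable, by the Harder–Narasimhan and Jordan–Hölder filtrations.

**Lemma 5.2.** *The stack $\mathfrak W(v)$ is of finite type, and has a dense open substack consisting of minimal objects. It is irreducible if $v$ is primitive.*

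*Proof.* We use induction on $m$. There are finitely many decompositions $v=v'+v''$ into classes of non-zero objects of $\mathcal W$. For each, consider the stack of short exact sequences $E'\to E\to E''$ in the heart $\mathcal P(0,1]$, with $E'\in\mathfrak W(v')$ and $E''\in\mathfrak W(v'')$.

This stack is of finite type over $\mathfrak W(v')\times\mathfrak W(v'')$, with fibers $[\mathrm{Ext}^1(E'',E')/\mathrm{Hom}(E'',E')]$. By (5.1), its dimension is
$$-\chi(v',v')-\chi(v'',v'')-\chi(v'',v')=-\chi(v,v)+\chi(v',v'')<-\chi(v,v).$$
Its map to $\mathfrak W(v)$ is representable, since an automorphism of a sequence is determined by its action on $E$. So the non-minimal objects form a bounded, nowhere dense family.

All other objects lie in $\mathfrak M(v)$, which is of finite type. For primitive $v$ it is irreducible, by Theorem 1.1(1). ∎

### 5.2. Extensions with a fixed quotient

Fix an integer $k\geq0$ and a stable object $G$ of class
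$$g=(-1,k+1),\qquad \phi(G)\in(\tfrac13,\tfrac23].$$
Such an object exists by Theorem 1.1(1). We will only need $k=0$ and $k=1$. The point of this choice is that $G$ behaves like a line bundle in the heart $\mathcal P(\frac13,\frac43]$.

**Lemma 5.3.** *If $A\to B\to G$ is a non-split triangle with $A\in\mathcal P(<\frac13)$, then $B\in\mathcal P(\le\frac13)$.*

*Proof.* On the heart $\mathcal H=\mathcal P(\frac13,\frac43]$, the additive function $\rho(n,m)=-n$ is non-negative, and it vanishes exactly on $\mathcal P(\frac43)$. We have $\rho(G)=1$, and $G$ has no non-zero subobject in $\mathcal P(\frac43)$. So every proper quotient of $G$ in $\mathcal H$ lies in $\mathcal P(\frac43)$.

Suppose that the first Harder–Narasimhan factor $U$ of $B$ has phase greater than $\frac13$. This phase is at most $\phi(G)$, so $U\in\mathcal H$. Since $\mathrm{Hom}(U,A)=0$, the composite $u\colon U\to G$ is non-zero. Its cone is an extension of $\operatorname{coker}u$ by $(\ker u)[1]$, and so lies in $\mathcal P(\ge\frac43)$.

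The connecting map $G\to A[1]$ factors through this cone. It vanishes because $A[1]\in\mathcal P(<\frac43)$, a contradiction. ∎

**Lemma 5.4.** *Let $B\in\mathcal W$ be minimal of class $(n,m)$, with $n\ge1$ and $m\ge k+2$. Let $A\to B\xrightarrow{h}G$ be a triangle with $h\ne0$. Then $A\in\mathcal P(0,\frac13)$.*

*Proof.* The object $B$ is stable of phase less than $\frac13$. As $A$ is an extension of $B$ by $G[-1]$, we have $A\in\mathcal P(-1,\frac13)$. Take the triangle $A'\to A\to A''$ with $A'\in\mathcal P(0,\frac13)$ and $A''\in\mathcal P(-1,0]$. The $\beta$-coordinate of $A$ is $m-k-1>0$, while that of $A''$ is at most $0$. Hence $A'\neq0$.

Let $B''$ be the cone of $A'\to B$. It lies in $\mathcal P(>0)$, and it is non-zero because $h$ factors through it. The octahedral axiom gives a triangle
$$A''\to B''\to G .$$
If this triangle were non-split, Lemma 5.3 would give $B''\in\mathcal W$. Then $A'\to B\to B''$ would contradict minimality. So $A''$ is a direct summand of $B''\in\mathcal P(>0)$, which forces $A''=0$. ∎

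Let $a$ be a class with both coordinates positive. Denote by $\mathfrak W^\circ(a)\subset\mathfrak W(a)$ the open substack of objects in $\mathcal P(0,\frac13)$. It is dense by Lemma 5.2. Define the stack
$$\mathfrak E=\{(A,f)\mid A\in\mathfrak W^\circ(a),\ 0\ne f\in\mathrm{Ext}^1(G,A)\}.$$

Since $\mathrm{Hom}(G,A)=0$, this is also the stack of non-split short exact sequences $A\to B\to G$ in $\mathcal P(0,1]$ with $A\in\mathfrak W^\circ(a)$. By Lemma 5.3, $B$ lies in $\mathcal W$. We obtain morphisms
$$\mathfrak W(a)\longleftarrow\mathfrak E\longrightarrow\mathfrak W(a+g).$$

**Lemma 5.5.** *Assume that $\mathfrak W(a)$ is irreducible. Then $\mathfrak E$ is irreducible. Over a dense open substack of $\mathfrak W(a)$, it is the complement of the zero section in a vector bundle.*

*Proof.* Put $r=-\chi(g,a)$. By (2.2), $r\geq1$. By (2.1), $\mathrm{Ext}^i(G,A)=0$ for $i\ne1,2$.

Cover $\mathfrak W^\circ(a)$ by smooth connected affine charts $T$. On each of them, $\mathrm{Ext}^1(G,A)$ and $\mathrm{Ext}^2(G,A)$ are the fiberwise kernel and cokernel of a map $\delta\colon K^1\to K^2$ of vector bundles, with $\mathrm{rk}\,K^1-\mathrm{rk}\,K^2=r$. The pullback $\mathfrak E_T$ is defined by $\delta f=0$ in the complement of the zero section of $K^1$. So each of its components has dimension at least $\dim T+r$.

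For $j\ge1$, let $T_j\subset T$ be the reduced locally closed subscheme where $\dim\mathrm{Ext}^2(G,A)=j$. At a point of $T_j$, consider the Petri map
$$\mu\colon\mathrm{Ext}^1(G,A)\otimes\mathrm{Ext}^2(G,A)^*\to\mathrm{Ext}^1(A,A)^*,\qquad \mu(f\otimes\lambda)(\xi)=\lambda(\xi\circ f).$$
For $f\ne0$, with extension $B$, there is an exact sequence
$$\mathrm{Ext}^1(A,A)\xrightarrow{\ -\circ f\ }\mathrm{Ext}^2(G,A)\to\mathrm{Ext}^2(B,A).$$
The last group vanishes by (5.1). Thus $\mu(f\otimes\lambda)\neq0$ whenever $f$ and $\lambda$ are non-zero. In other words, $\mathbb P(\ker\mu)$ misses the Segre variety $\mathbb P^{r+j-1}\times\mathbb P^{j-1}$. This gives Hopf's bound
$$\operatorname{rk}\mu\ge r+2j-1 .$$

On $T_j$ the map $\delta$ has constant rank, so every $f$ extends along $T_j$. The Kodaira–Spencer class $\xi$ of a tangent vector to $T_j$ therefore satisfies $\xi\circ f=0$ for all $f$. The Kodaira–Spencer map of the chart $T$ is surjective, so $\operatorname{codim}T_j\ge r+2j-1$.

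It follows that the part of $\mathfrak E_T$ over $T_j$ has dimension at most
$$\dim T-(r+2j-1)+(r+j)\le\dim T<\dim T+r .$$
Hence the open locus where $\mathrm{Ext}^2(G,A)=0$ is dense in both $\mathfrak W^\circ(a)$ and $\mathfrak E$. Over this locus, $\mathfrak E$ is a vector bundle of rank $r$ with its zero section removed. ∎

### 5.3. Correspondences between moduli stacks

**Definition 5.6** (Tower). A *tower* is a finite composite of open immersions and vector bundle projections between irreducible stacks. Let $\mathfrak X,\mathfrak X'$ be irreducible stacks with maps $\Phi,\Phi'$ to $J$, and let $t\in J$. We write $\mathfrak X\sim_t\mathfrak X'$ if there are towers $\mathfrak X\leftarrow\mathfrak Z\to\mathfrak X'$ such that $\Phi'=\Phi+t$ on $\mathfrak Z$.

Two towers over the same stack have dense open images. Their fiber product is therefore non-empty, and is a tower over each of them. Thus
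$$\mathfrak X\sim_t\mathfrak X'\ \text{ and }\ \mathfrak X'\sim_{t'}\mathfrak X''\quad\Longrightarrow\quad \mathfrak X\sim_{t+t'}\mathfrak X''.$$
Reversing a relation changes the sign of $t$. For primitive $v$, statement (3.2) gives $M(v)\sim_0\mathfrak W(v)$.

**Proposition 5.7.** *Let $b=(n,m)$ with $m\ge k+2$ and $n>km$, and put $a=b-g=(n+1,m-k-1)$. If $\mathfrak W(a)$ is irreducible, then so is $\mathfrak W(b)$, and*
$$\mathfrak W(a)\sim_{\Phi(G)}\mathfrak W(b).$$

*Proof.* By Lemma 5.5, $\mathfrak E$ is irreducible. In particular, $\mathfrak W(b)$ is non-empty. By Lemma 5.2, there is a dense open substack $\mathfrak U\subset\mathfrak W(b)$ of minimal objects on which $\dim\mathrm{Hom}(B,G)$ is locally constant. By (2.1) and (2.2),
$$\dim\mathrm{Hom}(B,G)\ge\chi(b,g)=n-km>0 .$$
Since $\mathfrak U$ is reduced, these spaces form a vector bundle on $\mathfrak U$, everywhere of positive rank.

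By Lemma 5.4, every non-zero $h\colon B\to G$ with $B\in\mathfrak U$ is an epimorphism in $\mathcal P(0,1]$ with kernel in $\mathfrak W^\circ(a)$. It does not split, as $G\notin\mathcal W$. So the complement of the zero section in this bundle is exactly the preimage of $\mathfrak U$ in $\mathfrak E$.

This preimage is irreducible and surjects onto $\mathfrak U$. Hence $\mathfrak W(b)$ is irreducible. Intersecting the preimage with the open substack of Lemma 5.5 gives a tower over both $\mathfrak W(a)$ and $\mathfrak W(b)$. On it, $\Phi(B)=\Phi(A)+\Phi(G)$. ∎

*Proof of Theorem 1.1(3).* Call $N=n+m$ the *level* of a class $(n,m)$ with $n,m\ge1$. Level at most $5$ gives $n^2+nm+m^2\le21$. We may therefore assume that $v$ and $w$ have level at least $6$.

**Step 1.** We link all classes of level at least $6$. The stack $\mathfrak W(N-1,1)$ is irreducible by Lemma 5.2. Apply Proposition 5.7 with $k=0$ along the chain
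$$(N-1,1),\ (N-2,2),\ \dots,\ (1,N-1).$$
It shows that all stacks of level $N$ are irreducible, and that any two are related by some $\sim_t$.

For $N\ge7$, apply it with $k=1$ to $b=(N-3,3)$ and $a=(N-2,1)$. This links level $N$ to level $N-1$. Thus both $M(v)$ and $M(w)$ are related to $\mathfrak W(5,1)$.

**Step 2.** We vary the translation. The elements $t$ with $\mathfrak W(5,1)\sim_t\mathfrak W(5,1)$ form a subgroup of $J$. For each line $\ell$, the object $G_\ell=\mathsf S^{-1}\mathcal I_\ell[2]$ is stable of class $(-1,1)$.

Passing to $\mathfrak W(4,2)$ with $G_\ell$ and returning with $G_{\ell'}$ shows that the subgroup contains $\mathrm{aj}(\ell')-\mathrm{aj}(\ell)$. Since $\Sigma_{2,2}$ is surjective, the subgroup is $J$. Consequently $M(v)\sim_tM(w)$ for every $t\in J$.

A tower over a variety $X$ is birational to $X\times\mathbb A^p$ for some $p$. Restricting the common tower to general fibers, we obtain:

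> $(*)$ For every $t\in J$, the varieties $M(v,c)$ and $M(w,c+t)$ are stably birational for all $c$ in a dense open subset of $J$.

**Step 3.** We pass to independent general points. Let $P\subset J\times J$ be the set of pairs of regular values $(c,c')$ for which $M(v,c)$ and $M(w,c')$ are stably birational. Graphs of birational maps $M(v,c)\times\mathbb P^p\dashrightarrow M(w,c')\times\mathbb P^q$ form constructible subsets of countably many relative Hilbert schemes. So $P$ is a countable union of constructible sets $P_i$.

Suppose that no $P_i$ is dense. For very general $t$, the graph $\{c'=c+t\}$ is then contained in no $\overline{P_i}$. As $\mathbb C$ is uncountable, $P$ contains no dense open subset of this graph. This contradicts $(*)$.

Hence $P$ contains a dense open subset $O\subset J\times J$. By transitivity of stable birationality, it contains the product of the two projections of $O$. ∎

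## 6. Non-emptiness for other Fano threefolds

The paper [LLPZ] also proves non-emptiness for Fano threefolds of Picard rank one with index two and degree at most $4$, or with index one and degree between $10$ and $18$. For index two and degrees $1$ and $2$, the additional base cases used there can be replaced by a pair of incident lines.

**Proposition 6.1.** *Let $X$ be a smooth Fano threefold of Picard rank one, index two and degree $d\in\{1,2\}$. Then every non-zero class in $\mathrm K_{\rm num}(\mathrm{Ku}(X))$ is represented by a $\sigma$-semistable object.*

*Proof.* The lattice is again negative definite of rank two. Ideal sheaves of lines are stable with $\chi(\mathcal I_\ell,\mathcal I_\ell)=-1$, and the autoequivalence $\mathsf L=\mathbb L_{\mathcal O_X}(-\otimes\mathcal O_X(H))$ preserves the orbit of $\sigma$ [PY, Theorem 1.1 and Proposition 5.7]. We have $\mathsf S=\mathsf L^{-2}[3]$, with $\mathsf S^3=[7]$ for $d=1$ and $\mathsf S^2=[4]$ for $d=2$ [Kuz19].

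Normalize $\sigma$ by $|Z(v)|^2=-\chi(v,v)$. Then $\mathsf L$ raises phases by $\theta=\frac13$ or $\theta=\frac12$ respectively, and $\mathsf S$ raises them by $3-2\theta$. Put $\alpha=[\mathcal I_\ell]$ and $\beta=[\mathsf L\mathcal I_\ell]$.

A smooth member of $|H|$ is a del Pezzo surface of degree $d$. It contains two smooth lines $\ell,\ell'$ meeting transversally in one point. Using $\mathcal I_\ell\in\mathrm{Ku}(X)$ and $\mathrm{RHom}(\mathcal O_{\ell'}(H),\mathcal O_X)=0$, we find
$$\mathrm{RHom}(\mathsf L\mathcal I_{\ell'},\mathcal I_\ell)=\mathrm{RHom}(\mathcal O_{\ell'}(H),\mathcal O_\ell)=\mathbb C[-1]\oplus\mathbb C[-2].$$
So $\chi(\beta,\alpha)=0$ and $\chi(\alpha,\beta)=-2\cos(\pi\theta)\le0$. The Gram matrix is unimodular, so $\alpha,\beta$ form a basis. The proof of Lemma 3.1 now gives a stable object of class $\alpha+\beta$.

For every other primitive $(n,m)$ with $n,m\ge1$, we have $-\chi(v_+,v_-)\ge n_+n_-+m_+m_->0$. Moreover $\mathrm{Ext}^i(E_+,E_-)=0$ for $i\ne1,2$, by phases and Serre duality. Thus non-split extensions exist, and the induction of Section 3.1 applies. Powers of $\mathsf L$ and direct sums give all remaining classes. ∎

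The other cases of [LLPZ, Theorem 1.1] follow from Theorem 1.1(1) and earlier work. In degree $14$, the category is that of a cubic threefold [Kuz04], and the stability conditions correspond by [PR] and [FP]. The Gushel–Mukai case, which we do not reprove, is in [PPZ]. In all the remaining cases the category is the derived category of a curve.
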